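\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\textnormal{PF}}
\newcommand{\PF}{\pf_p^*(G)}
\newcommand{\CLp}{C^*_{L^p}(G)}
\newcommand{\CLpp}{C^*_{L^{p+}}(G)}
\newcommand{\CPF}{C^*(\pf_p^*(G))}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A majorization inequality for exotic group C*-algebras]{A majorization inequality for exotic group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samei and Wiersma characterized the positive linear functionals on $\CLp$ and $\CPF$ for a large class of groups with the Kunze-Stein property or rapid decay. They deduced that the two algebras coincide for these groups and, in the nonamenable case, are pairwise distinct for $2\leq p\leq\infty$. We give a short proof of these results in their full generality, with no interpolation theory. The main step is an inequality valid on every locally compact group: for $2\leq p<\infty$, a contractive functional $u\in B(G)$ on $\CPF$ satisfies $\int_G h|u|^{p/2}\leq\|\lambda(h)\|$ for all nonnegative $h\in L^1(G)$. It follows from one application of H\"older's inequality, and it allows the Kunze-Stein and rapid decay hypotheses to be used exactly as they are defined, on $L^2(G)$. The near solution of Cowling's conjecture due to Samei and Wiersma is an immediate consequence.
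\end{abstract}

\maketitle

\section{Introduction}

For a nonamenable locally compact group $G$, the quotient map from the full group C*-algebra $C^*(G)$ onto the reduced one $C^*_r(G)$ has a kernel. A C*-completion of $L^1(G)$ lying strictly between the two is called \emph{exotic}. Brown and Guentner \cite{BG} introduced a family of candidates $\CLp$, built from the unitary representations with a dense supply of matrix coefficients in $L^p(G)$. As $p$ runs from $2$ to $\infty$, these algebras run from $C^*_r(G)$ to $C^*(G)$. They were shown to be pairwise distinct by Okayasu \cite{Okay} for noncommutative free groups and by Wiersma \cite{W} for $\mathrm{SL}(2,\mathbb R)$.

Samei and Wiersma extended both results by comparing $\CLp$ with the enveloping C*-algebra of the algebra $\PF$ of symmetrized $p$-pseudofunctions. (The terms used below are defined in Sections \ref{sec:prelim} and \ref{sec:char}.)

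\begin{thm}[Samei-Wiersma {\cite{SW}}]\label{thm:main}
Let $G$ be a nonamenable locally compact group, and let $\psi:G\to[0,\infty)$ be a conditionally negative definite function with $e^{-t\psi}\in\bigcup_{1\leq r<\infty}L^r(G)$ for all $t>0$. Assume either that $G$ is a Kunze-Stein group, or that $\psi$ is a length function for which $G$ has rapid decay. Then $\CLp=\CPF$ for $2\leq p\leq\infty$, and the canonical quotient
$$\CLp\to C^*_{L^{p'}}(G)$$
has nonzero kernel whenever $2\leq p'<p\leq\infty$.
\end{thm}

Behind this theorem are two characterizations, \cite[Theorems 5.3 and 5.11]{SW}, which appear below as Theorems \ref{thm:KS} and \ref{thm:RD}. The first of them also gives a near solution to a conjecture of Cowling \cite{Cow}.

\begin{thm}[Samei-Wiersma {\cite{SW}}]\label{thm:Cow}
Let $G$ be a Kunze-Stein group and $2\leq p<\infty$. If a unitary representation $\pi$ of $G$ has a cyclic vector $\xi$ with $\pi_{\xi,\xi}\in L^{p+\epsilon}(G)$ for all $\epsilon>0$, then $B_\pi\subseteq L^{p+\epsilon}(G)$ for all $\epsilon>0$.
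\end{thm}

The Kunze-Stein characterization is an input to later work of de Laat and Siebenand \cite{dLS} on groups of real rank one, and of Liang \cite{Liang} on Cowling's conjecture for irreducible representations. Liang also shows that for cyclic representations the $\epsilon$ cannot be removed. For semisimple Lie groups, Cowling \cite{Cow2} has obtained finer estimates in terms of spherical functions.

The Kunze-Stein property and rapid decay are both upper bounds for the norm of the left regular representation $\lambda$ on $L^2(G)$. The proof in \cite{SW} transports each of them from $L^2(G)$ to $L^p(G)$. This is done by Calder\'on's bilinear interpolation theorem, once for Kunze-Stein groups and again, with weighted spaces and unimodularity, for groups with rapid decay. Each time a reduction to $\sigma$-compact groups is needed. Further interpolation gives the continuity of $\|f\|_{\PF}$ in $p$, and a separate argument gives that of $\|f\|_{\CLp}$.

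We leave the hypotheses on $L^2(G)$ and transport the matrix coefficient instead, by raising its modulus to the power $p/2$.

\begin{thm}[Theorem \ref{thm:maj}]\label{thm:intro-maj}
Let $G$ be any locally compact group and $2\leq p<\infty$. If $u\in B(G)$ has norm at most $1$ as a functional on $\PF$, then
$$\int_G h(s)|u(s)|^{p/2}\,ds\leq\|\lambda(h)\|\qquad(0\leq h\in L^1(G)).$$
\end{thm}

Any bound for $\|\lambda(h)\|$ now becomes, by duality, an integrability property of $u$, and both characterizations follow in a few lines. None of the interpolation or continuity results above is needed. Besides the inequalities of H\"older and Jensen, we use only the textbook facts recalled in Section \ref{sec:prelim}.

We have not seen Theorem \ref{thm:intro-maj} elsewhere, but it has clear antecedents. If $p=2k$ is an even integer and $u$ is a coefficient of an $L^p$-representation $\pi$, then $u^k$ is a coefficient of the tempered representation $\pi^{\otimes k}$, and the inequality follows. This is the tensor power argument of \cite{Cow,CHH}, and our inequality is a substitute for it when $p/2$ is not an integer. Its proof is in the spirit of Herz's majorization principle \cite{Herz}. It uses the Mazur map $g\mapsto|g|^{p/2}$ and the classical observation that, for positive operators, H\"older's inequality can replace the Riesz-Thorin theorem (see \cite{Haase}). We also keep two devices used in \cite{Okay,SW}: the convolution powers of Cowling, Haagerup and Howe \cite{CHH} in Lemma \ref{lem:power}, and multiplication by positive definite functions, which goes back to Haagerup \cite{Haag}, in Lemma \ref{lem:cutoff}. Both lemmas are proved in full.

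\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $G$ is a locally compact group with left Haar measure $ds$, and $\|\cdot\|_r$ is the norm of $L^r(G)$. The involution of $L^1(G)$ is $f^*(s)=\overline{f(s^{-1})}\Delta(s^{-1})$. Representations of $G$ are unitary and strongly continuous, and $\pi_{\xi,\eta}(s)=\la\pi(s)\xi,\eta\ra$. As usual, positive definite and conditionally negative definite functions are continuous.

\subsection{Symmetrized pseudofunctions}
For $f\in L^1(G)$, let $\lambda_p(f)$ be the operator $g\mapsto f*g$ on $L^p(G)$, and write $\lambda=\lambda_2$. If $q$ is conjugate to $p$, then $\|\lambda_q(f)\|=\|\lambda_p(f^*)\|$ by duality. The Banach $*$-algebra $\PF$ is the completion of $L^1(G)$ in the norm
$$\|f\|_{\PF}=\max\{\|\lambda_p(f)\|,\|\lambda_q(f)\|\}=\max\{\|\lambda_p(f)\|,\|\lambda_p(f^*)\|\}.$$
Its enveloping C*-algebra $\CPF$ is the completion of $L^1(G)$ in the largest C*-norm dominated by $\|\cdot\|_{\PF}$. Note that $\|f\|_{\pf_2^*(G)}=\|\lambda(f)\|$ and $\|f\|_{\pf_\infty^*(G)}=\|f\|_1$.

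\subsection{Coefficient functions}
The facts in this subsection can be found in \cite{Ars}, \cite{Eym} and \cite[Appendices C, F and G]{BHV}. The space $B(G)$ of all matrix coefficients is the dual of $C^*(G)$ under the pairing $\int_G fu$. The weak*-closed span $B_\pi$ of the coefficients of $\pi$ consists of those $u\in B(G)$ for which $|\int_G fu|\leq M\|\pi(f)\|$ for some $M$ and all $f\in L^1(G)$.

Let $A$ be a C*-completion of $L^1(G)$. A representation $\pi$ \emph{extends to} $A$ if $\|\pi(f)\|\leq\|f\|_A$ for all $f$. A function $u\in B(G)$ \emph{extends to} $A$ if $f\mapsto\int_G fu$ is bounded for $\|\cdot\|_A$. The positive functionals on $A$ are given by the positive definite functions that extend to $A$. Consequently, a canonical quotient $A\to A'$ is injective if and only if every positive definite function that extends to $A$ also extends to $A'$.

A product of positive definite functions is positive definite. By Schoenberg's theorem, if $\psi$ is conditionally negative definite, then $e^{-t\psi}$ is positive definite for all $t>0$. By Hulanicki's theorem, $G$ is amenable if $|\int_G f|\leq\|\lambda(f)\|$ for all $f\in L^1(G)$.

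\subsection{The algebras $\CLp$ and $\CLpp$}
We call $\pi$ an \emph{$L^p$-representation} if $\pi_{\xi,\xi}\in L^p(G)$ for all $\xi$ in some dense subspace. The algebras $\CLp$ and $\CLpp$ are the completions of $L^1(G)$ in the C*-norms
$$\|f\|_{\CLp}=\sup\{\|\pi(f)\|:\pi\text{ an $L^p$-representation}\},\qquad
\|f\|_{\CLpp}=\lim_{r\to p^+}\|f\|_{C^*_{L^r}(G)}.$$
The first norm is nondecreasing in $p$, because matrix coefficients are bounded.

If $\xi$ is cyclic for $\pi$ and $\pi_{\xi,\xi}\in L^p(G)$, then $\pi$ is an $L^p$-representation. Indeed, for $\eta$ in the span of $\pi(G)\xi$, the function $\pi_{\eta,\eta}$ is a linear combination of two-sided translates of $\pi_{\xi,\xi}$. By the GNS construction, every positive definite $\phi\in L^p(G)$ therefore satisfies
\begin{equation}\label{eq:GNS}
\Big|\int_G f\phi\Big|\leq\phi(e)\|f\|_{\CLp}\qquad(f\in L^1(G)).
\end{equation}

\section{Arbitrary locally compact groups}

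We begin with the comparison between $\CLp$ and $\CPF$. The case $r=p$ of the next lemma is \cite[Lemma 3.2]{SW}. Allowing $r>p$ costs one more factor in H\"older's inequality and removes the need for continuity results.

\begin{lem}\label{lem:power}
If $2\leq p\leq r<\infty$ and $\theta=p/r$, then
$$\|f\|_{C^*_{L^r}(G)}\leq\|f\|_1^{1-\theta}\|f\|_{\PF}^{\theta}\qquad(f\in L^1(G)).$$
In particular,
\begin{equation}\label{eq:chain}
\|f\|_{\CLp}\leq\|f\|_{\CLpp}\leq\|f\|_{\CPF}\leq\|f\|_{\PF}.
\end{equation}
\end{lem}

\begin{proof}
All the norms are dominated by $\|\cdot\|_1$, so we may take $f\in C_c(G)$. Let $q$ be conjugate to $p$, and let $k_n$ be the $n$th convolution power of $k=f^**f$. Then
$$\|k_n\|_1\leq\|f\|_1^{2n},\qquad\|k_n\|_q\leq\|\lambda_q(k)\|^{n-1}\|k\|_q\leq\|f\|_{\PF}^{2n-2}\|k\|_q.$$
Let $\pi$ be an $L^r$-representation and $\xi$ a unit vector with $\pi_{\xi,\xi}\in L^r(G)$. Apply Jensen's inequality to the spectral measure of the positive operator $\pi(k)$ at $\xi$, and then H\"older's inequality with $\frac1r+(1-\theta)+\frac\theta q=1$. This gives
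$$\|\pi(f)\xi\|^{2n}=\la\pi(k)\xi,\xi\ra^n\leq\la\pi(k)^n\xi,\xi\ra=\int_G k_n\pi_{\xi,\xi}\leq\|\pi_{\xi,\xi}\|_r\|k_n\|_1^{1-\theta}\|k_n\|_q^{\theta}.$$
Taking $2n$th roots and letting $n\to\infty$, we get $\|\pi(f)\xi\|\leq\|f\|_1^{1-\theta}\|f\|_{\PF}^\theta$. Such vectors $\xi$ are dense in the unit sphere, so the first claim follows. Letting $r\to p^+$ shows that the C*-norm $\|\cdot\|_{\CLpp}$ is dominated by $\|\cdot\|_{\PF}$, which yields \eqref{eq:chain}.
\end{proof}

For $p=2$, the last term of \eqref{eq:chain} is $\|\lambda(f)\|$, and we recover the Cowling-Haagerup-Howe theorem \cite[Theorem 1]{CHH}. We now prove the majorization inequality.

\begin{thm}\label{thm:maj}
Let $2\leq p<\infty$. Suppose $u\in B(G)$ and $|\int_G fu|\leq M\|f\|_{\PF}$ for all $f\in L^1(G)$. Then
$$\int_G h|u|^{p/2}\leq M^{p/2}\|\lambda(h)\|\qquad(0\leq h\in L^1(G)).$$
In particular, this holds for some $M$ whenever $u$ extends to $\CPF$.
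\end{thm}

\begin{proof}
Put $a=p/2\geq1$ and $I=\int_G h|u|^a$. Then $I<\infty$ since $u$ is bounded, and we may assume $I>0$. Let $f=h\bar u|u|^{a-2}$, with $f=0$ where $u=0$. Thus $f\in L^1(G)$ and $\int_G fu=I$. For $g\in L^p(G)$, H\"older's inequality for the measure $h(s)\,ds$ gives
$$|(f*g)(x)|^a\leq\Big(\int_G|u(s)|^{a-1}|g(s^{-1}x)|\,h(s)\,ds\Big)^a\leq I^{a-1}\,(h*|g|^a)(x).$$
(For $a=1$ this just uses $|f|\leq h$.) Taking $L^2$-norms in $x$, we obtain $\|f*g\|_p^a\leq I^{a-1}\|\lambda(h)\|\,\|g\|_p^a$, that is,
$$\|\lambda_p(f)\|^a\leq I^{a-1}\|\lambda(h)\|.$$
Replacing $h$ by $h^*$ and $u$ by $s\mapsto\overline{u(s^{-1})}$ turns $f$ into $f^*$ and changes neither $I$ nor $\|\lambda(h)\|$. So $\|\lambda_p(f^*)\|^a$ obeys the same bound. Therefore
$$I^a\leq M^a\|f\|_{\PF}^a\leq M^aI^{a-1}\|\lambda(h)\|,$$
and we divide by $I^{a-1}$.
\end{proof}

\section{Integrable Haagerup property}

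To pass from integrability properties of a function back to $\CLp$, we multiply by positive definite functions close to $1$.

\begin{defn}[{\cite[Definition 4.1]{SW}}]
The group $G$ has the \emph{integrable Haagerup property} if some net of positive definite functions in $\bigcup_{1\leq r<\infty}L^r(G)$ tends to $1$ uniformly on compact sets.
\end{defn}

The groups in Theorem \ref{thm:main} have this property, as witnessed by $e^{-t\psi}$ with $t\to0^+$.

\begin{lem}\label{lem:cutoff}
Let $\{v_i\}$ be a net of positive definite functions tending to $1$ uniformly on compact sets. If $\phi$ is positive definite and $\phi v_i\in L^p(G)$ for all $i$, then $\phi$ satisfies \eqref{eq:GNS}, and so extends to $\CLp$.
\end{lem}

\begin{proof}
For $f\in C_c(G)$, apply \eqref{eq:GNS} to the positive definite functions $\phi v_i$ and pass to the limit. The general case follows by density.
\end{proof}

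\section{Characterizations of positive linear functionals}\label{sec:char}

\subsection{Kunze-Stein groups}
The group $G$ is a \emph{Kunze-Stein group} if for each $1\leq b<2$ there is a constant $C_b$ such that
\begin{equation}\label{eq:KS}
\|\lambda(h)\|\leq C_b\|h\|_b\qquad(h\in C_c(G)).
\end{equation}

\begin{thm}[{\cite[Theorem 5.3]{SW}}]\label{thm:KS}
Let $G$ be a Kunze-Stein group and $2\leq p<\infty$. For a representation $\pi$ of $G$, these conditions are equivalent:
\begin{enumerate}[$(i)$]
\item $\pi$ extends to $\CLpp$;
\item $\pi$ extends to $\CPF$;
\item $B_\pi\subseteq L^{p+\epsilon}(G)$ for all $\epsilon>0$.
\end{enumerate}
Hence $\CLpp=\CPF$. If $G$ also has the integrable Haagerup property, then both algebras equal $\CLp$, and a positive definite function extends to $\CLp$ if and only if it lies in $\bigcap_{\epsilon>0}L^{p+\epsilon}(G)$.
\end{thm}

\begin{proof}
Suppose $u\in B(G)$ extends to $\CPF$. Let $2<r<\infty$ and let $b<2$ be its conjugate. By Theorem \ref{thm:maj} and \eqref{eq:KS},
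$$\int_G h|u|^{p/2}\leq M^{p/2}C_b\|h\|_b\qquad(0\leq h\in C_c(G)).$$
By duality $|u|^{p/2}\in L^r(G)$, that is, $u\in L^{pr/2}(G)$. Since $r>2$ was arbitrary,
\begin{equation}\label{eq:KS-int}
u\text{ extends to }\CPF\quad\Longrightarrow\quad u\in\bigcap_{\epsilon>0}L^{p+\epsilon}(G).
\end{equation}

$(i)\Longrightarrow(ii)$: This follows from \eqref{eq:chain}.

$(ii)\Longrightarrow(iii)$: Every $u\in B_\pi$ extends to $\CPF$, so \eqref{eq:KS-int} applies.

$(iii)\Longrightarrow(i)$: Here $\pi$ is an $L^r$-representation for all $r>p$, so $\|\pi(f)\|\leq\|f\|_{C^*_{L^r}(G)}$ for all $r>p$.

Now let $\{v_i\}$ witness the integrable Haagerup property, and let $\phi\in\bigcap_{\epsilon>0}L^{p+\epsilon}(G)$ be positive definite. Each $v_i$ lies in $L^r(G)$ for some $r\in(p,\infty)$, and $\phi\in L^m(G)$ for $\frac1m=\frac1p-\frac1r$. So $\phi v_i\in L^p(G)$, and $\phi$ extends to $\CLp$ by Lemma \ref{lem:cutoff}. Together with \eqref{eq:chain} and \eqref{eq:KS-int}, this shows that the positive definite functions extending to $\CLp$, and those extending to $\CPF$, are exactly the ones in $\bigcap_{\epsilon>0}L^{p+\epsilon}(G)$. Hence the two algebras coincide.
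\end{proof}

In \cite{SW} the norm of $\CLpp$ is also described as the supremum of $\|\pi(f)\|$ over all $\pi$ that are $L^r$-representations for every $r>p$. Such $\pi$ satisfy $(i)$, and $(iii)$ gives the converse, so the theorem holds with either description.

\begin{proof}[Proof of Theorem \ref{thm:Cow}]
Since $\xi$ is cyclic, $\pi$ is an $L^r$-representation for every $r>p$. So it satisfies condition $(i)$ of Theorem \ref{thm:KS}, and hence $(iii)$.
\end{proof}

\subsection{Groups with rapid decay}
A \emph{length function} is a Borel function $\fL:G\to[0,\infty)$ with $\fL(e)=0$, $\fL(s^{-1})=\fL(s)$ and $\fL(st)\leq\fL(s)+\fL(t)$. Put $\omega_d=(1+\fL)^d$. The pair $(G,\fL)$ has \emph{rapid decay} if there are constants $D$ and $C$ such that
\begin{equation}\label{eq:RD}
\|\lambda(h)\|\leq C\|h\omega_D\|_2\qquad(h\in C_c(G)).
\end{equation}
The infimum of the admissible $D>0$ is denoted $rd(G)$, and every $D>rd(G)$ is admissible.

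\begin{thm}[{\cite[Theorem 5.11]{SW}}]\label{thm:RD}
Let $2\leq p<\infty$, and suppose $(G,\fL)$ has rapid decay with $\fL$ conditionally negative definite. For a positive definite function $\phi$ on $G$, these conditions are equivalent:
\begin{enumerate}[$(i)$]
\item $\phi$ extends to $\CLp$;
\item $\phi$ extends to $\CPF$;
\item $\phi\,\omega_d^{-1}\in L^p(G)$ for all $d>\frac2p\,rd(G)$;
\item $\phi\,e^{-t\fL}\in L^p(G)$ for all $t>0$.
\end{enumerate}
Hence $\CLp=\CPF$.
\end{thm}

\begin{proof}
$(i)\Longrightarrow(ii)$: This follows from \eqref{eq:chain}.

$(ii)\Longrightarrow(iii)$: Put $D=pd/2>rd(G)$. By Theorem \ref{thm:maj} and \eqref{eq:RD},
$$\int_G h|\phi|^{p/2}\leq M^{p/2}C\|h\omega_D\|_2\qquad(0\leq h\in C_c(G)).$$
By duality, $|\phi\,\omega_d^{-1}|^{p/2}=|\phi|^{p/2}\omega_D^{-1}$ lies in $L^2(G)$.

$(iii)\Longrightarrow(iv)$: The function $\omega_d\,e^{-t\fL}$ is bounded.

$(iv)\Longrightarrow(i)$: Apply Lemma \ref{lem:cutoff} to the functions $e^{-t\fL}$ as $t\to0^+$.
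\end{proof}

\begin{rem}
The statement in \cite{SW} also assumes $e^{-t\fL}\in\bigcup_{1\leq r<\infty}L^r(G)$, which forces $G$ to be $\sigma$-compact. Under that assumption our proofs also cover a merely Borel $\fL$. Such a length function is bounded on compact sets by Steinhaus's theorem, and $e^{-t\fL}$ agrees almost everywhere with a continuous positive definite function \cite[\S32]{HR}, which can be used in its place.
\end{rem}

\subsection{Distinctness of the algebras}
Both cases of Theorem \ref{thm:main} now reduce to the computation of one critical exponent, as in \cite[Corollary 5.7]{SW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equality $\CLp=\CPF$ is contained in Theorems \ref{thm:KS} and \ref{thm:RD} when $p<\infty$. When $p=\infty$, both sides are $C^*(G)$.

Write $\phi_t=e^{-t\psi}$ and $\delta=\inf\{t>0:\phi_t\in L^1(G)\}$. Since $\phi_t^{\,r}=\phi_{rt}$, the hypothesis on $\psi$ gives $\delta<\infty$. If $\delta=0$, then $\phi_t\in L^2(G)$ for all $t>0$. Lemma \ref{lem:cutoff} with $\phi=1$ and \eqref{eq:chain} with $p=2$ then give $|\int_G f|\leq\|\lambda(f)\|$ for all $f$, contradicting nonamenability. So $0<\delta<\infty$.

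Let $2\leq p<\infty$. In the Kunze-Stein case, $\phi_t$ extends to $\CLp$ if and only if $\phi_t\in L^{p+\epsilon}(G)$ for all $\epsilon>0$. In the rapid decay case, it does so if and only if $\phi_{t+\epsilon}\in L^p(G)$ for all $\epsilon>0$. Each condition says that $\phi_\tau\in L^1(G)$ for all $\tau>pt$. Thus
$$\phi_t\text{ extends to }\CLp\quad\Longleftrightarrow\quad pt\geq\delta.$$
For $2\leq p'<p<\infty$, the function $\phi_{\delta/p}$ therefore extends to $\CLp$ but not to $C^*_{L^{p'}}(G)$, and the quotient is not injective. For $p=\infty$, the quotient factors through the noninjective map $C^*_{L^{p'+1}}(G)\to C^*_{L^{p'}}(G)$.
\end{proof}

\begin{rem}
For a noncompact Kunze-Stein group, the integrable Haagerup property alone gives distinctness. Let $\{v_i\}$ witness it, and put $a_i=\inf\{r>0:\int_G|v_i|^r<\infty\}$. The $a_i$ are unbounded. Otherwise all $v_i$ lie in one $L^r(G)$ with $2\leq r<\infty$, and Lemma \ref{lem:cutoff} and Theorem \ref{thm:KS} give $1\in L^{r+1}(G)$. Given $2\leq p'<p<\infty$, we can therefore find $i$ and a positive integer $k$ with $p'<a_i/k<p$. By Theorem \ref{thm:KS}, the positive definite function $v_i^k$ extends to $\CLp$ but not to $C^*_{L^{p'}}(G)$.
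\end{rem}

\end{document}
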